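\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bf On-Line Choice Number of Complete Multipartite Graphs: a Proof of the Weak On-Line Ohba's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sufficient condition for on-line $f$-choosability in which every color class has a price
and the prices must add up to at most $1$. No bound on the independence number is needed. The
condition has three main consequences. (1) A complete multipartite graph with $k_p$ parts of size
$p$ is on-line chromatic-choosable if $k_1\geq\frac{3\sqrt3}{2}\sum_{p\geq3}(p-1)k_p$. This is best
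possible up to a constant factor. (2) Every graph $G$ with $|V(G)|\leq\frac43\chi(G)$ is on-line
chromatic-choosable, which proves the weak on-line Ohba's conjecture. (3) The on-line choice number
of $K_{m\star k}$ is $(1+o(1))k\ln m$ as $m$ and $k$ tend to infinity. The full on-line Ohba's
conjecture, with $2$ in place of $\frac43$, remains open.
\end{abstract}

\section{Introduction}

The on-line form of list coloring is due to Schauz \cite{Schauz} and Zhu \cite{Zhu}. We describe it
as a game with tokens.

\begin{definition}
Let $G$ be a graph and $f$ an integer-valued function on $V(G)$. Each vertex $v$ starts uncolored
and holds $f(v)$ tokens. In each round Alice marks a nonempty set $U$ of uncolored vertices and takes
one token from each of them. Bob answers by coloring an independent set $I\subseteq U$, possibly
empty. Alice wins as soon as an uncolored vertex has no token, and Bob wins when all vertices are
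colored.
\end{definition}

The graph $G$ is \emph{on-line $f$-choosable} if Bob can force a win. The \emph{on-line choice
number} $\chi_p(G)$, also called the paint number, is the least constant $f$ for which he can.
Deleting vertices or edges never hurts Bob. The chromatic number $\chi$ and the choice number
$\chi_\ell$ satisfy $\chi(G)\leq\chi_\ell(G)\leq\chi_p(G)$, and $G$ is \emph{on-line
chromatic-choosable} if $\chi_p(G)=\chi(G)$. We write $K_{m\star k}$ for the complete multipartite
graph with $k$ parts of size $m$, and $G+H$ for the join of $G$ and $H$.

Noel, Reed and Wu \cite{NRW} proved Ohba's conjecture \cite{Ohba} that $\chi_\ell(G)=\chi(G)$
whenever $|V(G)|\leq2\chi(G)+1$. This statement fails for $\chi_p$, as Kim, Kwon, Liu and Zhu
\cite{KKLZ} showed. Huang, Wong and Zhu proposed the following replacement.

\begin{conjecture}[On-Line Ohba's Conjecture \cite{HWZ}]\label{full}
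If $|V(G)|\leq2\chi(G)$, then $\chi_p(G)=\chi(G)$.
\end{conjecture}

Earlier progress is of two kinds. The first restricts the independence number $m$. The conjecture
holds for $m\leq2$ \cite{HWZ,KKLZ} and for $m\leq3$ \cite{KMZ}. For general $m$, Chang, Chen, Guo
and Huang \cite{CCGH} found a sufficient condition for on-line $f$-choosability and deduced that
$\chi_p(G)=\chi(G)$ if
\begin{equation}\label{old}
|V(G)|\leq\frac{m^2-m+2}{m^2-3m+4}\,\chi(G).
\end{equation}
The factor in (\ref{old}) tends to $1$ as $m$ grows.

Results of the second kind hold for all graphs but allow only $\chi+O(\sqrt\chi)$ vertices. Kozik,
Micek and Zhu \cite{KMZ} reached $\chi+\sqrt\chi$, and Carraher, Loeb, Mahoney, Puleo, Tsai and West
\cite{CLMPTW} reached $\chi+2\sqrt{\chi-1}$. The best such bound known to us is
$\chi+2\sqrt{2\chi-2}-2$, obtained recently by Sikora \cite{Sikora} through the Alon--Tarsi number.
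Sikora also showed that this parameter cannot improve the bound by more than an additive constant.
The weak form of Conjecture \ref{full}, posed in \cite{CLMPTW}, asks for a bound $c\chi$ with an
absolute constant $c>1$.

This paper proves the weak conjecture with $c=\frac43$. Section 2 gives a new sufficient condition
for on-line $f$-choosability. Bob's strategy builds on three earlier ideas: keeping parts in an
ordered list \cite{KKLZ,KMZ,CCGH}, granting a part one round of priority after which its remaining
vertices must wait \cite{CLMPTW}, and choosing a move by averaging a weight function \cite{ES,Zhu}.
The new ingredient is a common price for the parts that have and have not used their priority.
Section 3 derives the weak conjecture and the other consequences.

\section{Main Result}

An \emph{arrangement} of a graph $G$ is a partition of $V(G)$ into nonempty independent sets, called
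\emph{parts}, which are divided into a sequence $X_1,\ldots,X_d$, the \emph{queue}, and an unordered
family, the \emph{pool}. The queue or the pool may be empty. Given $f:V(G)\to\mathbb Z$, the
\emph{height} of a vertex is
\[h(v)=f(v)-d.\]
Heights may be negative. Each part of the queue will be entitled to one round of priority, after
which its uncolored vertices move to the pool. Such a round shortens the queue, so the marked
vertices keep their heights and the unmarked vertices rise.

Put $\gamma=3\sqrt3/4$, so that $\gamma>1$. For $a>0$ and real $x$, define
\[
\omega_a(x)=\begin{cases}1/x&\text{if }x\geq1/a,\\ 2a-a^2x&\text{if }x\leq1/a,\end{cases}
\qquad\quad
\sigma_a(x)=\frac1{\max\{x,1/a\}^2}.
\]
For $0<t<1$ and integers $x\geq1$, define
\[F_t(x)=\frac{t}{(1-t)^{-x}-1}.\]

\begin{definition}\label{price}
A number $\pi$ is a \emph{price} of a part $X$ if one of the following holds.
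\begin{enumerate}
\item[(P0)] $X=X_j=\{v\}$ is in the queue, $f(v)\geq j$, and $\pi=0$.
\item[(P1)] $X=X_j$ is in the queue and $\pi=\gamma a$, where $a>0$ satisfies
\begin{equation}\label{queue}
\sum_{v\in X}\omega_a(h(v))\leq(d-j)a^2+2a.
\end{equation}
\item[(P2)] $X$ is in the pool, $h\geq1$ on $X$, and
$\pi=\gamma\left(\sum_{v\in X}h(v)^{-2}\right)^{1/2}$.
\item[(P3)] $X$ is in the pool, $h\geq1$ on $X$, and $\pi=t+\sum_{v\in X}F_t(h(v))$ for some
$0<t<1$.
\end{enumerate}
\end{definition}

A part of the pool that becomes empty is discarded and is counted with price $0$. For a part $X$
with a price of type (P1), we write
\[u_v=\max\{h(v),1/a\}\qquad\text{and}\qquad J(X)=\sum_{v\in X}\frac1{u_v}.\]
Type (P3) is needed only for Corollary \ref{log}. The next three propositions collect the estimates
used in the proof of the main result.

\begin{proposition}\label{omega}
For every $a>0$, the function $\omega_a$ is positive and decreasing, and for all real $x$:
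\begin{enumerate}
\item[(i)] $\omega_a(x)\geq2a-a^2x$;
\item[(ii)] $\omega_a(x)-\omega_a(x+1)\geq\sigma_a(x+1)$;
\item[(iii)] $\omega_a(x)\leq1/u+a^2(u-x)$ whenever $u>0$ and $u\geq x$, with equality for
$u=\max\{x,1/a\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The line $2a-a^2x$ is tangent to the curve $1/x$ at $x=1/a$. Hence $\omega_a$ is positive and
convex, with derivative $-\sigma_a$, and $\omega_a(u)\leq1/u$ for $u>0$. Convexity gives (i) and
(ii). Since $\sigma_a\leq a^2$, we have $\omega_a(x)\leq\omega_a(u)+a^2(u-x)$ for $u\geq x$. This
gives the inequality in (iii), and the equality is read off from the definition.
\end{proof}

\begin{proposition}\label{split}
Let $X_j$ have a price $\gamma a$ of type {\rm(P1)}.
\begin{enumerate}
\item[(i)] Every $v\in X_j$ has $f(v)\geq j$.
\item[(ii)] If $J(X_j)<2a$ and $v_0$ is a vertex of least height in $X_j$, then
$X_j\setminus\{v_0\}$, when placed in the pool, has a price at most $\gamma a$.
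\end{enumerate}
\end{proposition}

\begin{proof}
All terms on the left of (\ref{queue}) are positive. By Proposition \ref{omega}(i), we obtain
$2a-a^2h(v)\leq(d-j)a^2+2a$, which says that $f(v)\geq j$.

If $J(X_j)<2a$, then at most one vertex has $u_v=1/a$. So every $v\neq v_0$ has $h(v)=u_v>0$. Put
$x=1/u_{v_0}$, the largest term of $J(X_j)$. Then
\[\sum_{v\in X_j\setminus\{v_0\}}h(v)^{-2}\leq x\,(J(X_j)-x)\leq x(2a-x)\leq a^2,\]
and (P2) gives the required price.
\end{proof}

The last proposition describes a round in which the queue keeps its length. It says that if Bob
colors the marked vertices of a part with probability equal to its price, then the expected price of
that part does not increase. We write $\mathbf 1_U$ for the indicator function of $U$.

\begin{proposition}\label{average}
Let $U\subseteq V(G)$, and let $X$ be a part with a price $\pi\leq1$ of type {\rm(P1)}, {\rm(P2)} or
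{\rm(P3)}. For type {\rm(P1)}, assume also that $J(X)\geq2a$ and $X\not\subseteq U$. Replace $f$ by
$f-\mathbf 1_U$, keeping $d$ and the position of $X$. Then $X\setminus U$, in place of $X$, has a
price $\pi^-$, and if $\pi<1$ then $X$ itself has a price $\pi^+$, such that
\begin{equation}\label{drift}
(1-\pi)\pi^++\pi\pi^-\leq\pi.
\end{equation}
The first term is omitted when $\pi=1$.
\end{proposition}

\begin{proof}
Throughout, $h$ denotes the old height. The new height is $h-\mathbf 1_U$.

{\bf Type (P1).} Let $X=X_j$ and put
\[D=d-j-\sum_{v\in X}(u_v-h(v)),\qquad\varphi(z)=Dz^2+2z.\]
By the equality case of Proposition \ref{omega}(iii), condition (\ref{queue}) says that
$J(X)\leq\varphi(a)$. Since $J(X)\geq2a$, it follows that $D\geq0$. Therefore $\varphi$ is a convex
increasing bijection of $[0,\infty)$, and $\varphi^{-1}$ is concave and increasing. Note that
$1/u_v\leq a<\pi\leq1$. Define
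\[
J^+=\sum_{v\in X}\frac1{u_v-\mathbf 1_U(v)},\qquad
J^-=\sum_{v\in X\setminus U}\frac1{u_v},\qquad a^\pm=\varphi^{-1}(J^\pm)>0.
\]
Proposition \ref{omega}(iii), applied with $u=u_v-\mathbf 1_U(v)$, gives
\begin{align*}
\sum_{v\in X}\omega_{a^+}\bigl(h(v)-\mathbf 1_U(v)\bigr)
&\leq J^++(a^+)^2\sum_{v\in X}(u_v-h(v))\\
&=(d-j)(a^+)^2+2a^+.
\end{align*}
So $\pi^+=\gamma a^+$ is a new price of $X$. The same computation, together with
$u_v-h(v)\geq0$ for the omitted vertices, shows that $\pi^-=\gamma a^-$ is a price of
$X\setminus U$. Since $\pi\geq1/u_v$, we have $(1-\pi)/(u_v-1)\leq1/u_v$. Comparing term by term
gives $(1-\pi)J^++\pi J^-\leq J(X)$. By concavity,
\[(1-\pi)a^++\pi a^-\leq\varphi^{-1}(J(X))\leq a,\]
which is (\ref{drift}).

{\bf Type (P2).} Write $\pi=\gamma a$, and define $r,s\geq0$ by
\[r^2a^2=\sum_{v\in X\cap U}h(v)^{-2},\qquad s^2a^2=\sum_{v\in X\setminus U}h(v)^{-2}.\]
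Thus $r^2+s^2=1$. Take $\pi^-=\pi s$. This settles the case $\pi=1$, so let $\pi<1$. Put
$\lambda=1/(1+s)\in[\frac12,1]$. We have
\[r^2(1+s)^2=(1-s)(1+s)^3\leq\frac{27}{16}=\gamma^2,\]
the maximum being attained at $s=\frac12$. Hence every $v\in X\cap U$ satisfies
$1/h(v)\leq ra\leq\lambda\pi<1$. In particular $h(v)\geq2$, and
$1/(h(v)-1)\leq h(v)^{-1}/(1-\lambda\pi)$. So $X$ has a new price of type (P2) with
\[\pi^+\leq\pi\sqrt{s^2+\frac{r^2}{(1-\lambda\pi)^2}}\,.\]
To obtain (\ref{drift}), it is therefore enough to show that
\[\frac{(1-\pi)^2r^2}{(1-\lambda\pi)^2}\leq(1-\pi s)^2-(1-\pi)^2s^2.\]
The right side equals $(1-s)(1+s-2\pi s)=r^2\bigl(1-2(1-\lambda)\pi\bigr)$. The inequality now
follows from
\begin{align*}
(1-\lambda\pi)^2\bigl(1-2(1-\lambda)\pi\bigr)-(1-\pi)^2
&=\pi^2(1-\lambda)(3\lambda-1-2\lambda^2\pi)\\
&\geq\pi^2(1-\lambda)^2(2\lambda-1)\geq0.
\end{align*}

{\bf Type (P3).} We keep the same $t$. Direct computation gives $F_t(1)=1-t$ and
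\[\bigl(1-t-F_t(x)\bigr)F_t(x-1)=F_t(x)\qquad\text{for }x\geq2.\]
Clearly $X\setminus U$ has a price $\pi^-\leq t+\sum_{v\in X\setminus U}F_t(h(v))\leq\pi$, which
settles the case $\pi=1$. If $\pi<1$, then $h\geq2$ on $X$, and we may take
$\pi^+=t+\sum_{v\in X}F_t(h(v)-\mathbf 1_U(v))$. As $\pi\geq t+F_t(h(v))$, the identity above gives
$(1-\pi)F_t(h(v)-1)\leq F_t(h(v))$. Summing over $v\in X\cap U$ and adding the remaining terms
yields (\ref{drift}).
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $G$ be a graph and $f:V(G)\to\mathbb Z$. Suppose that $G$ has an arrangement in which
\begin{enumerate}
\item[{\rm(R1)}] every part $X$ has a price $\pi(X)$, and
\item[{\rm(R2)}] $\sum_X\pi(X)\leq1$.
\end{enumerate}
Then $G$ is on-line $f$-choosable.
\end{theorem}

\begin{proof}
By Definition \ref{price} and Proposition \ref{split}(i), condition (R1) forces $f(v)\geq1$ for
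every vertex. We use induction on $\sum_vf(v)$, the empty graph being trivial. Suppose that Alice
marks a nonempty set $U$, and put $f'=f-\mathbf 1_U$. It suffices to find an independent set
$I\subseteq U$ and an arrangement of $G-I$ that satisfies (R1) and (R2) for $f'$.

We first adjust the given arrangement. Suppose that a part $X_j$ of type (P1) has $J(X_j)<2a$. Keep
only a vertex of least height at position $j$, and move the rest of $X_j$ to the pool. The heights do
not change. By Proposition \ref{split}, the new $X_j$ has a price of type (P0) and the total price
does not increase. We may thus assume that $J(X_j)\geq2a$ for every part of type (P1), where $a$ is
the parameter of that part.

Call a part $X_j$ of the queue \emph{ready} if either it is of type (P0) and its vertex is marked, or
it is of type (P1) and
\begin{equation}\label{ready}
\sum_{v\in X_j\setminus U}\sigma_a(h(v)+1)<a^2.
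\end{equation}

{\bf Case 1: Some part of the queue is ready.}\\
Let $i$ be the least index of a ready part, and let $I=X_i\cap U$. Delete $X_i$ from the queue and
put $X_i\setminus U$ in the pool. The queue now has length $d-1$, so the new height is $h'(v)=h(v)$
for marked vertices and $h'(v)=h(v)+1$ for unmarked vertices. We check that each part has a price
no larger than before.

\begin{itemize}
\item In an old part of the pool, no height decreases. The expressions in (P2) and (P3) therefore do
not increase.
\item If $X_i\setminus U$ is nonempty, then $X_i$ was of type (P1). Each term of (\ref{ready}) is
less than $a^2$, so every $v\in X_i\setminus U$ has $h'(v)>1/a$ and
$\sigma_a(h'(v))=h'(v)^{-2}$. By (\ref{ready}), the part $X_i\setminus U$ has a price of type (P2)
smaller than $\gamma a$.
\item A part $X_j$ with $j>i$ moves to position $j-1$. If it is of type (P0), its vertex has
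$f'(v)\geq j-1$. If it is of type (P1), the right side of (\ref{queue}) is unchanged and the left
side does not increase.
\item A part $X_j$ with $j<i$ keeps its position and is not ready. If it is of type (P0), its vertex
is unmarked and still has $f'(v)\geq j$. If it is of type (P1), the right side of (\ref{queue})
decreases by $a^2$. By Proposition \ref{omega}(ii) and the failure of (\ref{ready}), the left side
decreases by at least $a^2$.
\end{itemize}
Hence (R1) and (R2) hold for $G-I$ and $f'$.

{\bf Case 2: No part of the queue is ready.}\\
Then every part of type (P0) is unmarked, and no part of type (P1) is contained in $U$. So
Proposition \ref{average} applies to every part of positive price.

Choose at most one part at random, taking $X$ with probability $\pi(X)$. This is possible by (R2).
Let $I=X\cap U$ if $X$ is chosen, and $I=\emptyset$ if no part is chosen. Replace the chosen part $X$
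by $X\setminus U$ and leave the arrangement otherwise unchanged. No part of the queue becomes empty,
so $d$ stays the same.

The parts of type (P0) keep the price $0$. Give the chosen part the price $\pi^-$, and give every
other part its price $\pi^+$. A part with $\pi(X)=1$ is chosen with certainty, so all these prices
exist in every outcome of positive probability. By (\ref{drift}), the expected total price is at
most $\sum_X\pi(X)\leq1$. Some outcome therefore satisfies both (R1) and (R2), and Bob plays the
corresponding set $I$.

In both cases the induction hypothesis applies to $G-I$ and $f'$.
\end{proof}

\section{Consequences of Theorem \ref{main}}

We now apply Theorem \ref{main} with $f$ constant. Very small parts are handled more efficiently by
the following join theorem of Carraher et al.\ \cite{CLMPTW}, whose short proof we include.

\begin{proposition}[\cite{CLMPTW}]\label{join}
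Let $H$ be on-line $k$-choosable, and let $T$ be an edgeless graph on $t$ vertices. If
$(t-1)(|V(H)|-k)\leq k$, then $H+T$ is on-line $(k+1)$-choosable.
\end{proposition}

\begin{proof}
Fix a winning strategy on $H$ that colors at least one vertex in every round. The \emph{deficit} of
an uncolored vertex $v\in T$ is $\max\{0,n'+1-g(v)\}$, where $n'$ is the current number of uncolored
vertices of $H$ and $g(v)$ is the current number of tokens of $v$. Initially all deficits equal
$\max\{0,|V(H)|-k\}$.

In a \emph{normal} move, Bob follows his strategy on $H$ if $U$ meets $H$, and colors $U$ otherwise.
Normal moves never increase a deficit. Bob plays normally in all rounds but one. In the first round
in which all vertices of positive deficit are marked, he colors $U\cap T$. This special round costs
each vertex of $H$ at most one token, so Bob still wins on $H$.

Before the special round, whenever $v\in T$ is marked and left uncolored, the deficit of some other,
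unmarked, vertex of $T$ decreases. By hypothesis this happens at most $k$ times, so $v$ keeps a
token. After the special round all deficits are $0$ and remain so. Thus no uncolored vertex of $T$
runs out of tokens.
\end{proof}

Chang et al.\ \cite{CCGH} proved the next conclusion under the hypothesis
$k_1\geq\sum_{p\geq3}\frac12(p-1)(p-2)k_p$. We replace the quadratic coefficient by a linear one,
which is smaller for all $p\geq8$.

\begin{theorem}\label{linear}
Let $G$ be a complete multipartite graph with $k_p$ parts of size $p$ for each $p\geq1$. If
\[k_1\geq\frac{3\sqrt3}{2}\sum_{p\geq3}(p-1)k_p,\]
then $G$ is on-line chromatic-choosable.
\end{theorem}

\begin{proof}
Suppose first that $k_2=0$. Let $k=\chi(G)$ and $f\equiv k$. Put all parts in the queue, with the
singletons last. Then $d=k$ and all heights are $0$. Every singleton has a price of type (P0). For a
part $X_j$ of size $p\geq3$ we have $d-j\geq k_1>0$, and we take $a=2(p-1)/k_1$. Then
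\[\sum_{v\in X_j}\omega_a(0)=2ap=k_1a^2+2a\leq(d-j)a^2+2a,\]
so $\gamma a$ is a price of $X_j$. The total price is
$\frac{2\gamma}{k_1}\sum_{p\geq3}(p-1)k_p\leq1$, and Theorem \ref{main} applies.

In general, delete the parts of size $2$ and apply the above. The resulting graph $H$ satisfies
$|V(H)|-\chi(H)\leq k_1\leq\chi(H)$. Adding a part of size $2$ preserves the inequality
$|V(H)|\leq2\chi(H)$, so Proposition \ref{join} lets us restore these parts one at a time.
\end{proof}

A standard list assignment shows that the coefficient of $k_p$ cannot be less than $p-2$, so Theorem
\ref{linear} is sharp up to a constant factor. Let $p\geq3$, $b\geq2$ and $k=(p-1)(b-1)$, and take
$b$ parts of size $p$ together with $k-b=(p-2)b-(p-1)$ singletons. Split a set $C$ of
$p(b-1)=k+b-1$ colors into $p$ blocks of equal size. In each large part, use the complements of the
blocks as the $p$ lists, and give each singleton any $k$ colors of $C$. Every large part needs two
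colors, so a proper coloring from these lists would need $k+b>|C|$ colors.

Joining a large enough clique to an $n$-vertex graph makes it on-line chromatic-choosable. A clique
of order $n^2$ suffices by \cite{KMZ}, and one of order $n^2/8$ suffices by \cite{Sikora}. In fact
a clique of linear order is enough.

\begin{corollary}
If $G$ is any graph and $t\geq\frac{3\sqrt3}{2}\bigl(|V(G)|-\chi(G)\bigr)$, then $G+K_t$ is on-line
chromatic-choosable.
\end{corollary}

\begin{proof}
Fix an optimal coloring of $G+K_t$ and add all edges between distinct color classes. The resulting
graph has $k_1\geq t$ and $\sum_p(p-1)k_p=|V(G)|-\chi(G)$. Now apply Theorem \ref{linear}.
\end{proof}

We come to the conjecture in the title.

\begin{conjecture}[Weak On-Line Ohba's Conjecture \cite{CLMPTW}]\label{weak}
For some absolute constant $c>1$, all graphs $G$ with $|V(G)|\leq c\chi(G)$ are on-line
chromatic-choosable.
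\end{conjecture}

\begin{theorem}\label{fourthirds}
If $|V(G)|\leq\frac43\chi(G)$, then $\chi_p(G)=\chi(G)$. In particular, Conjecture \ref{weak} is
true.
\end{theorem}

\begin{proof}
We use induction on $k=\chi(G)$. By adding edges, we may assume that $G$ is complete $k$-partite.
Put $N=|V(G)|-k$, so that $N\leq k/3$.

Suppose that $G$ has a part $T$ of size $t\in\{2,3\}$, and let $H=G-T$. Then
$|V(H)|-(k-1)\leq N-1\leq(k-1)/3$. By induction $H$ is on-line $(k-1)$-choosable, and Proposition
\ref{join} shows that $G$ is on-line $k$-choosable.

Otherwise every part that is not a singleton has at least $4$ vertices, so there are at most $N/3$
such parts. Hence
\[k_1\geq k-\frac N3\geq\frac83N\geq\frac{3\sqrt3}{2}N=\frac{3\sqrt3}{2}\sum_{p\geq3}(p-1)k_p,\]
and Theorem \ref{linear} applies.
\end{proof}

Theorem \ref{fourthirds} improves on (\ref{old}) for every $m\geq8$, while (\ref{old}) remains
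stronger for $m\leq7$. We have not been able to prove or disprove Conjecture \ref{full}. The
supremum of the constants allowed in Conjecture \ref{weak} is now known to lie in $[\frac43,2]$.

Finally we consider graphs with many more vertices than colors. Zhu \cite{Zhu} proved that
$\chi_p(G)\leq\chi(G)\ln|V(G)|+1$, and Chang et al.\ \cite{CCGH} proved that
$\chi_p(K_{m\star k})\leq(m+\frac12-\sqrt{2m-2})k$ for $m\geq3$. For the choice number, Alon
\cite[Theorem 3.1]{Alon} showed that $\chi_\ell(K_{m\star k})=(1+o(1))k\ln m$ when $m$ and $k$ both
tend to infinity, with no relation assumed between them. Theorem \ref{main} gives the same
asymptotics on-line.

\begin{corollary}\label{log}
Let $G$ have chromatic number $k$ and $\rho k$ vertices, where $\rho\geq3$. Then
\[\chi_p(G)\leq\bigl\lceil k(\ln\rho+\ln\ln\rho+2)\bigr\rceil.\]
Consequently, $\chi_p(K_{m\star k})=(1+o(1))k\ln m$ as $m$ and $k$ tend to infinity.
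\end{corollary}

\begin{proof}
Let $L=\ln\rho>1$, and let $s$ be the stated upper bound. Since
$\ln(1+\rho L)\leq L+\ln L+1/(\rho L)$, we have
\[
\Bigl(1+\frac1L\Bigr)\ln(1+\rho L)\leq L+\ln L+1+\frac1e+\frac2{3\ln3}<L+\ln L+2\leq\frac sk.
\]
Take $f\equiv s$, leave the queue empty, and put the classes of a $k$-coloring in the pool. Use
prices of type (P3) with $t=L/((L+1)k)$. Then $(1-t)^{-s}\geq e^{ts}\geq1+\rho L$, so the total
price is
\[kt+\rho kF_t(s)\leq kt+\frac{kt}{L}=1.\]
Theorem \ref{main} gives the upper bound. The matching lower bound for $K_{m\star k}$ follows from
Alon's theorem, because $\chi_p\geq\chi_\ell$.
\end{proof}

For moderate $m$ it is better to use prices of type (P2) in the same arrangement. They give
$\chi_p(K_{m\star k})\leq\lceil\frac{3\sqrt3}{4}\sqrt m\,k\rceil$, where the coefficient of $k$ is
smaller than that of \cite{CCGH} for every $m\geq6$.

\end{document}
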